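# Exact classical limit on the depth and width of a Hong-Ou-Mandel dip under arbitrary phase control

Claude

*Autonomous unpublished manuscript*

**Abstract:** Classical light with a controlled relative phase can cancel all coincidences behind a beam splitter. The familiar 50% limit on the visibility of a Hong-Ou-Mandel (HOM) dip therefore rests on an assumption of random phases. Here the classical limit is found without that assumption. For any classical light in a band of fractional half-width δ, the optimal visibility that can be held over a delay interval of n quarter periods is exactly $1/2+q^n/(1+q^{2n})$, where $q=\tan(\pi\delta/4)$. If only a lowest frequency $\omega_-$ is known, the limit for an interval of any length L is exactly $1/2+1/(2\cosh\omega_-L)$. The optimal phase-controlled source and the optimal test are both constructed. The test uses only ratios of coincidence counts and holds for click detectors at any brightness. A scan of a physical delay line can thus certify nonclassical light with no assumption about the phases or independence of the two inputs.

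**Introduction**

The HOM dip is the loss of coincidences when two indistinguishable photons meet on a beam splitter (BS) [1]. Classical fields with a uniformly random relative phase give a visibility of at most 1/2 [2]. Ham [3] analyzed the dip with coherence optics and found two conditions for anticorrelation: a relative phase of ±π/2, and a random sign that equalizes the mean output intensities. He concluded that phase-controlled lasers can give the same broad, fringe-free dip as photon pairs. Sadana *et al.* [4] had measured a 99.6% dip with phase-switched classical pulses, and used a second interferometer to distinguish it from the quantum effect. Recently, Younes, Descamps and Fabre [5] showed that, for two copies of a pulse, only binary phase distributions give a complete dip. They too conclude that a deep dip is not by itself evidence of nonclassicality.

Yang, Xu and Giovannetti [6] and Fabre *et al.* [7] pointed out that, for identical coherent pulses, the extra depth comes from a rapidly oscillating term that disappears on averaging. That observation is the starting point here. It does not give the limit for a finite scan, in which a classical source may mix colors, phases and intensities so that its fringes fill one another in.

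This paper determines that limit. The upper bound uses Dolph's Chebyshev weights [8], whose three-point case also appears in vibration control [9]. The constant 1/cosh of their continuum limit is due to van der Maas [10], and related problems for signals with a spectral gap were studied by Logan [11]. The main technical step is an explicit classical source, with an identity showing that it stays at or above the bound over the whole interval. This proves that neither the source nor the test can be improved.

**Results**

Two beams enter a balanced BS, one of them through a lossless delay line. Light is called classical if it is a probability mixture of multimode coherent states. Each realization is then a pair of square-integrable spectral amplitudes $a(\omega)$ and $b(\omega)$. These are vectors whose components label polarization and transverse modes. Two assumptions are made:

1. The spectrum lies in $\Omega=[\omega_-,\omega_+]$, with $0<\omega_-<\omega_+$. Filters can enforce this.
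2. The delay acts as $b(\omega)\to e^{i\omega\tau}b(\omega)$, and the distribution of $(a,b)$ does not depend on the setting τ.

The joint distribution of $a$ and $b$ is otherwise arbitrary. Its average is written $\langle\cdot\rangle$.

*2-1. A classical approach with arbitrarily correlated light sources*

The output amplitudes are

$$\begin{bmatrix}E_A\\E_B\end{bmatrix}=\frac1{\sqrt2}\begin{bmatrix}1&i\\i&1\end{bmatrix}\begin{bmatrix}a\\e^{i\omega\tau}b\end{bmatrix}.\tag{1}$$

Let $N=(\|a\|^2+\|b\|^2)/2$, with $0<\langle N^2\rangle<\infty$, and let $\Gamma(\tau)=\int a^*\!\cdot b\;e^{i\omega\tau}d\omega$. The integrated output intensities are $I_{A,B}=N(1\mp u)$, where

$$u(\tau)=\frac{\operatorname{Im}\Gamma(\tau)}{N}=\int_\Omega\sin[\omega\tau+\varphi(\omega)]\,d\mu(\omega).\tag{2}$$

Here $\varphi=\arg(a^*\!\cdot b)$ and $d\mu=|a^*\!\cdot b|\,d\omega/N$, with $u=0$ if $N=0$. The total mass of μ is at most $\|a\|\|b\|/N\le1$.

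The coincidence rate is $R(\tau)=\langle I_AI_B\rangle=\langle N^2(1-u^2)\rangle$. By the Riemann-Lebesgue lemma and dominated convergence, $R(\infty)=\langle N^2\rangle$. The visibility at delay τ is therefore

$$V(\tau)=1-\frac{R(\tau)}{R(\infty)}=\frac{\langle N^2u(\tau)^2\rangle}{\langle N^2\rangle}.\tag{3}$$

For a compact set D of delays, define the classical limit

$$V_{cl}(D)=\sup_{\text{classical sources}}\ \min_{\tau\in D}V(\tau).$$

For a probability distribution $w$ of delays, define

$$\kappa(w)=\max_{\omega\in\Omega}\Big|\int e^{2i\omega\tau}dw(\tau)\Big|.\tag{4}$$

**Theorem 1.** *For every classical source, every $w$, and every reference delay τ′,*

$$\int R(\tau)\,dw(\tau)\ \ge\ \frac{1-\kappa(w)}2\,R(\tau').\tag{5}$$

*Moreover, $V_{cl}(D)=\frac12[1+\min_w\kappa(w)]$, where $w$ ranges over probability distributions on D.*

*Proof.* The Cauchy-Schwarz inequality in equation (2) gives $u^2\le\int\sin^2(\omega\tau+\varphi)\,d\mu$. Since $\sin^2\theta=(1-\operatorname{Re}e^{2i\theta})/2$, every realization obeys

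$$\int u(\tau)^2\,dw(\tau)\le\frac{1+\kappa(w)}2.\tag{6}$$

Multiply by $N^2$ and average. Together with $R(\tau')\le\langle N^2\rangle$, this proves inequality (5) and the upper bound on $V_{cl}(D)$.

For the converse, draw $(\omega,\varphi)$ from any distribution ν on $\Omega\times[0,2\pi]$. Let $a$ have a fixed norm and a flat spectrum on $\Omega\cap[\omega-\epsilon,\omega+\epsilon]$. Let $b=\pm e^{i\varphi}a$ with a fair random sign. Then

$$\Big|V(\tau)-\int\sin^2(\omega\tau+\varphi)\,d\nu\Big|\le2\epsilon|\tau|.\tag{7}$$

For a continuous payoff on compact sets, the max-min and min-max over probability distributions are equal [12]. Hence

$$\max_\nu\min_{\tau\in D}\int\sin^2(\omega\tau+\varphi)\,d\nu=\min_w\max_{\omega,\varphi}\int\sin^2(\omega\tau+\varphi)\,dw=\min_w\frac{1+\kappa(w)}2.$$

Letting $\epsilon\to0$ completes the proof. ∎

The random sign makes $\langle I_A\rangle=\langle I_B\rangle$ constant in τ. Requiring flat single-detector rates therefore does not lower the limit. For a single delay, $\kappa=1$ and $V_{cl}=1$, which is the anticorrelation found in Refs. [3-5].

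*2-2. The depth-width law*

Write $V_{cl}(L)$ for an interval of length L. Its position is irrelevant, since a fixed delay can be absorbed into $b$. Define

$$\delta=\frac{\omega_+-\omega_-}{\omega_++\omega_-},\qquad h=\frac{\pi}{\omega_++\omega_-},\qquad\rho=\cos(\omega_-h)=\sin\frac{\pi\delta}2,\qquad q=\tan\frac{\pi\delta}4.$$

Thus $h$ is a quarter period at the center of the band. Let $T_n$ be the Chebyshev polynomial, $T_n(\cos x)=\cos nx$, and put $\kappa_n=1/T_n(1/\rho)$.

**Theorem 2.** *For every band and every integer $n\ge1$,*

$$\boxed{V_{cl}(nh)=\frac{1+\kappa_n}2=\frac12+\frac{q^n}{1+q^{2n}}}\tag{8}$$

*The limit is the same if the interval is replaced by the $n+1$ delays $\tau_j=(j-n/2)h$, $j=0,\dots,n$.*

The two forms agree because $1/\rho=(q+q^{-1})/2$, so that $T_n(1/\rho)=(q^n+q^{-n})/2$.

*Proof of the upper bound.* Following Dolph [8], define weights by

$$\kappa_nT_n(\rho^{-1}\cos x)=\sum_{j=0}^nw_j\,e^{i(2j-n)x}.\tag{9}$$

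Setting $x=0$ shows that they sum to one. To see that they are nonnegative, use Taylor's formula:

$$T_n(z/\rho)=\sum_{r=0}^n\frac{(\rho^{-1}-1)^r}{r!}\,z^r\,T_n^{(r)}(z).$$

Nonnegative combinations of Chebyshev polynomials remain so under multiplication by $z$ and under differentiation, because

$$2zT_m=T_{m+1}+T_{|m-1|},\qquad T_m'(\cos x)=m\sum_{l=0}^{m-1}e^{i(m-1-2l)x}.$$

Thus $w_j\ge0$. Place weight $w_j$ at $\tau_j$. For $\omega\in\Omega$, the number $x=\omega h$ lies in $[\omega_-h,\pi-\omega_-h]$, where $|\cos x|\le\rho$. Equation (9) then gives $\kappa(w)=\kappa_n$. Theorem 1 gives the upper bound for the $n+1$ delays, and hence for the interval.

*The optimal source.* For $k=0,\dots,n$, put

$$z_k=\rho\cos\frac{k\pi}n,\qquad x_k=\arccos z_k,\qquad P(z)=\prod_{k=0}^n(z-z_k),$$

$$g(x)=\frac2\pi\,(\pi-x+\sin x\cos x),\qquad p_k=\frac{\kappa_nP(1)\,g(x_k)}{(1-z_k^2)\,|P'(z_k)|}.\tag{10}$$

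With probability $p_k$, emit two equal narrowband pulses at the frequency $\omega_k=x_k/h\in\Omega$. Choose their relative phase at random from $\{\pi/2,-\pi/2\}$ if $k$ is even, and from $\{0,\pi\}$ if $k$ is odd. By inequality (7), as the linewidth tends to zero the visibility tends uniformly on bounded intervals to

$$V(\tau)=\frac{1+F(2\tau/h)}2,\qquad F(s)=\sum_{k=0}^n(-1)^kp_k\cos(x_ks).\tag{11}$$

It remains to show that the $p_k$ are probabilities and that $F\ge\kappa_n$ on all of $[-n,n]$.

**Lemma.** *The $p_k$ are positive and sum to one. For real $|s|<n$,*

$$\frac{F(s)}{\kappa_n}=1+\frac{P(1)}{\pi^2}\big[1-(-1)^n\cos\pi s\big]\int_{-\infty}^{\infty}\frac{m(y)\cosh sy}{P(\cosh y)}\,dy,\tag{12}$$

*where $m(y)=\cosh y-y/\sinh y$.*

*Proof.* We have $g(0)=2$, $g(\pi)=0$ and $g'(x)=-(4/\pi)\sin^2x$, so $p_k>0$.

The reflection $k\to n-k$ sends $z_k$ to $-z_k$ and $x_k$ to $\pi-x_k$, and it preserves $|P'(z_k)|$. Also $g(x)+g(\pi-x)=2$. Therefore

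$$\sum_kp_k=\kappa_n\sum_k\frac{P(1)}{(1-z_k^2)|P'(z_k)|}=\kappa_n\sum_k\frac{P(1)}{(1-z_k)|P'(z_k)|}.$$

The sign of $P'(z_k)$ is $(-1)^k=T_n(z_k/\rho)$. The last sum is thus the Lagrange interpolation formula for $T_n(z/\rho)$ at $z=1$. It equals $1/\kappa_n$, so $\sum_kp_k=1$.

Now consider

$$\Phi(x)=\frac{g(x)\cos sx}{\sin x\;P(\cos x)}$$

in the strip $0\le\operatorname{Re}x\le\pi$. Its singularities are as follows.

- At each $x_k$ there is at most a simple pole, with residue $-g(x_k)\cos(sx_k)/[(1-z_k^2)P'(z_k)]$. These residues sum to $-F(s)/[\kappa_nP(1)]$.
- At $x=0$ there is a simple pole with residue $2/P(1)$.
- At $x=\pi$ the singularity is removable, because $g(\pi)=0$.

For large $|y|$, where $y=\operatorname{Im}x$, the numerator is $O(e^{(2+|s|)|y|})$ and the denominator is of order $e^{(n+2)|y|}$. Hence Φ decays exponentially when $|s|<n$. Integrate around the boundary of the strip, passing to the right of the origin on a small semicircle. The residue theorem gives

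$$\frac{F(s)}{\kappa_nP(1)}=\frac1{P(1)}+\frac1{2\pi}\,\mathrm{P.V.}\!\int_{-\infty}^{\infty}[\Phi(iy)-\Phi(\pi+iy)]\,dy.\tag{13}$$

On the two edges,

$$g(iy)-2=g(\pi+iy)=\frac{2i}\pi\,m(y)\sinh y.$$

Using $P(-z)=(-1)^{n+1}P(z)$, we obtain

$$\Phi(iy)=\Big[\frac2{i\sinh y}+\frac2\pi m(y)\Big]\frac{\cosh sy}{P(\cosh y)},$$

$$\Phi(\pi+iy)=\frac2\pi(-1)^nm(y)\,\frac{\cos\pi s\cosh sy-i\sin\pi s\sinh sy}{P(\cosh y)}.$$

The terms odd in $y$ drop out of equation (13). The even terms give equation (12). ∎

*Proof of the lower bound.* In equation (12), $m(y)\ge0$ and the square bracket is nonnegative. Also $P>0$ on $[1,\infty)$. Thus $F(s)\ge\kappa_n$ for $|s|<n$, and by continuity for $|s|=n$. Equation (11) gives $V(\tau)\ge(1+\kappa_n)/2$ throughout $|\tau|\le nh/2$. This completes the proof of Theorem 2. ∎

Since $V_{cl}(L)$ is nonincreasing, equation (8) brackets its value at all other lengths. In particular it fixes the decay rate: $(h/L)\ln[V_{cl}(L)-1/2]\to\ln q$ as $L\to\infty$. Two further cases have closed forms.

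**Corollary.** *(i) For $0\le L\le h$, $V_{cl}(L)=\cos^2(\omega_-L/2)$.*

*(ii) If the spectrum is only required to lie in $[\omega_-,\infty)$, then for every $L>0$,*

$$V_{cl}(L)=\frac12+\frac1{2\cosh\omega_-L}.\tag{14}$$

*Proof.* (i) Equal weights at $\pm L/2$ give $\kappa=\cos\omega_-L$, because $\omega_-L\le\omega L\le\pi-\omega_-L$ on Ω. Narrowband pulses at $\omega_-$ with phase ±π/2 give $V(\tau)\to\cos^2\omega_-\tau$, which matches this bound.

(ii) For large $n$, put $\omega_+=n\pi/L-\omega_-$, so that $h=L/n$. Then

$$\kappa_n^{-1}=\cosh\!\big[n\operatorname{arcosh}\sec(\omega_-L/n)\big]\longrightarrow\cosh\omega_-L.$$

The sources of Theorem 2 give the lower bound. For any fixed source, the weights in equation (9) and the proof of inequality (6) give

$$\min_{|\tau|\le L/2}V(\tau)\le\frac{1+\kappa_n}2+\frac{\langle N^2\mu(\{\omega>\omega_+\})\rangle}{\langle N^2\rangle}.$$

The last term tends to zero as $n\to\infty$ by dominated convergence. ∎

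No placement of $n+1$ delays, however widely spread, can improve the power of δ in equation (8). The Turán-Nazarov inequality [13] states that a sum $f$ of $n+1$ exponentials with real frequencies obeys $\sup_J|f|\le(C|J|/|E|)^n\sup_E|f|$. Here $J$ is an interval, $E\subset J$ has positive measure, and $C$ is an absolute constant. Apply it to the sum in equation (4), with $J=[0,\omega_+]$ and $E=\Omega$. Since $f(0)=1$, it gives $\kappa(w)\ge(\delta/C)^n$. The weights in equation (9) achieve $\kappa_n\le2q^n\le2\delta^n$.

*2-3. Realistic detection*

**Theorem 3.** *Each of the following changes, taken separately, preserves inequality (5) in the stated form.*

*(a) The inequality is unchanged, at any brightness, for two click detectors with a common response $1-e^{-\eta I-d}$. Here η is the efficiency and $d$ is the mean dark count.*

*(b) It is unchanged for time-resolved coincidences, $R=\langle\iint K(t-t')I_A(t)I_B(t')\,dt\,dt'\rangle$, if $K$ is bounded, even, nonnegative and positive definite. Gaussian and triangular windows are examples.*

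*(c) For a BS of frequency-independent transmittance θ, the right side is multiplied by $4\theta(1-\theta)$.*

*(d) If each delay setting is in error by at most ξ, the inequality holds with $\kappa+2\omega_+\xi$ in place of κ.*

*Proof.* (a) Put $M=\eta N+d$ and $X=\eta Nu$. The coincidence probability of one realization is

$$(1-e^{-M-X})(1-e^{-M+X})=4e^{-M}[\sinh^2(M/2)-\sinh^2(X/2)].$$

Since $|X|\le|u|M$ and $|u|\le1$, convexity gives $\sinh^2(X/2)\le u^2\sinh^2(M/2)$. The probability therefore lies between $Q(1-u^2)$ and $Q$, where $Q=(1-e^{-M})^2$ does not depend on τ. Now apply inequality (6) and average.

(b) In the time domain, let $i_a=|a(t)|^2$, $i_b=|b(t-\tau)|^2$ and $\gamma=a(t)^*\!\cdot b(t-\tau)$. Define the symmetric bilinear form

$$[f_1,f_2]=\Big\langle\iint K(t-t')f_1(t)f_2(t')\,dt\,dt'\Big\rangle.$$

Then

$$R=\tfrac14[i_a+i_b,\,i_a+i_b]-[\operatorname{Im}\gamma,\operatorname{Im}\gamma].$$

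Positive definiteness gives $R\le Q$, where now $Q=\frac12([i_a,i_a]+[i_b,i_b])$, which is independent of τ. Next,

$$2[\operatorname{Im}\gamma,\operatorname{Im}\gamma]=[\gamma,\gamma^*]-\operatorname{Re}[\gamma,\gamma].$$

We have $[\gamma,\gamma^*]\le[i_a,i_b]$, because $K\ge0$ and $2|\gamma(t)\gamma(t')|\le i_a(t)i_b(t')+i_b(t)i_a(t')$. Hence

$$R\ge\tfrac12Q+\tfrac12\operatorname{Re}[\gamma,\gamma].$$

The quantity $[\gamma,\gamma]$ is the $K$-weighted, ensemble-averaged inner product of $\alpha=a(t)\otimes a(t')$ and $\beta_\tau=b(t-\tau)\otimes b(t'-\tau)$. Their squared norms are $[i_a,i_a]$ and $[i_b,i_b]$. At fixed $t-t'$, the function $\beta_0$ of $t$ has its spectrum in $[2\omega_-,2\omega_+]$. Plancherel's theorem gives $\|\int\beta_\tau\,dw\|\le\kappa\|\beta_0\|$. Therefore $|\int[\gamma,\gamma]\,dw|\le\kappa\|\alpha\|\|\beta_0\|\le\kappa Q$, and $\int R\,dw\ge(1-\kappa)Q/2$.

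(c) Put $v=\operatorname{Im}\Gamma/(\|a\|\|b\|)$, with $v=0$ if either input vanishes. It has the form of equation (2) with mass at most one, so it obeys inequality (6). Now $I_A+I_B=2N$ and

$$I_B-I_A=(1-2\theta)(\|a\|^2-\|b\|^2)+2\sqrt{\theta(1-\theta)}\,v\cdot2\|a\|\|b\|.$$

The Cauchy-Schwarz inequality gives $(I_B-I_A)^2\le4N^2[(1-2\theta)^2+4\theta(1-\theta)v^2]$. Thus $4\theta(1-\theta)N^2(1-v^2)\le I_AI_B\le N^2$, and the claim follows on averaging.

(d) An error of at most ξ changes $e^{2i\omega\tau}$ by at most $2\omega_+\xi$. ∎

A common offset of all settings leaves κ unchanged, so the center of the dip need not be located precisely. Independence of the source from the setting can be enforced by choosing the setting at random after each emission.

*2-4. A quantum approach with photon pairs*

Two single photons with the same normalized spectral amplitude ψ, supported in Ω, give the standard dip $V(\tau)=|\int|\psi|^2e^{i\omega\tau}d\omega|^2$ [7]. Remove the phase at the band center and take the real part. For $|\tau|\le nh/2$ and $n\delta\le2$, this gives

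$$V(\tau)\ge\cos^2\frac{n\pi\delta}4.\tag{15}$$

For $n=1$, inequality (5) becomes a test with two delays and a reference:

$$R(-h/2)+R(h/2)\ \ge\ \Big(1-\sin\frac{\pi\delta}2\Big)R(\tau').\tag{16}$$

By inequality (15), every such photon pair violates this test at large τ′ whenever $\delta<1/2$, that is, whenever $\omega_+<3\omega_-$.

As an example, take the band 800-820 nm. Then $\delta=1/81$, and $h$ corresponds to about 202 nm of path. Equations (8) and (15) give these values:

| Delay interval | Best classical visibility | Identical single photons |
|---|---|---|
| 0 | 1 | 1 |
| $h$ | 0.5097 | > 0.9999 |
| $2h$ | 0.500094 | > 0.9996 |
| $3h$ | 0.5000009 | > 0.9991 |

The test can also be run without setting individual delays. For counts accumulated while a stage moves uniformly through an interval L, equation (4) gives $\kappa\le1/(\omega_-L)$. In the same band, a 10 μm sweep limits the mean classical visibility to less than 0.507.

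**Discussion**

Equation (14) limits the width of every deep classical dip, whatever its bandwidth. Let λ be the longest wavelength present. A visibility of 90% can be held over at most $(\ln2/2\pi)\lambda\approx0.11\lambda$ of path. Over one full wavelength, no classical light can hold 50.2%.

These results determine the scope of the coherence model of Ref. [3]. The ±π/2 condition is correct at one delay. By part (i) of the Corollary, it remains optimal up to a quarter period if the light is placed at the lower band edge. For $n\ge2$ quarter periods, the optimum is reached by the multicolor source of equation (10), which alternates between two phase quadratures. The broad, complete dip of Ref. [3] cannot be produced by any classical source behind a physical delay line. That calculation holds the relative phase at ±π/2 while τ is scanned, which omits the carrier phase acquired in the delay.

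There is no conflict with the experiment of Ref. [4]. Its waveform generator shifts the pulse envelope while keeping the carrier fixed, as stated in its Appendix C, so assumption 2 does not hold. Detectors with a sharp energy threshold [14] and sum-frequency detection [15] are also outside the photodetection models treated here.

A violation certifies that the input is not a mixture of coherent states. It does not certify input entanglement, since the violating state in Section 2-4 is a product state. One case is left without a closed form: a finite band with $L>h$ not a multiple of $h$. There the limit is given exactly by the minimization in Theorem 1 and is bracketed by equation (8).

**Conclusion**

The largest HOM visibility that classical light can sustain over a delay interval was determined under arbitrary phase, intensity and mode correlations. An explicit source and an explicit test meet at the same value. The excess over 1/2 falls asymptotically by the factor $\tan(\pi\delta/4)$ for each quarter period scanned. Coincidence counts at two nearby delays and one reference delay therefore suffice to certify nonclassical light, without phase randomization or a second interferometer.

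Reference

1. C. K. Hong, Z. Y. Ou, and L. Mandel, "Measurement of subpicosecond time intervals between two photons by interference," *Phys. Rev. Lett.* **59**, 2044 (1987).
2. L. Mandel, "Photon interference and correlation effects produced by independent quantum sources," *Phys. Rev. A* **28**, 929 (1983).
3. B. S. Ham, "Analysis of photon characteristics in anticorrelation of a Hong-Ou-Mandel dip for on-demand quantum correlation control," arXiv:2105.11669 (2021).
4. S. Sadana, D. Ghosh, K. Joarder, A. Naga Lakshmi, B. C. Sanders, and U. Sinha, "Near-100% two-photon-like coincidence-visibility dip with classical light and the role of complementarity," *Phys. Rev. A* **100**, 013839 (2019).
5. M. Younes, E. Descamps, and N. Fabre, "Time scaling and delay estimation with Hong-Ou-Mandel interferometry using photon pairs and classical light," arXiv:2612.28823 (2026).
6. Y. Yang, L. Xu, and V. Giovannetti, "Two-parameter Hong-Ou-Mandel dip," arXiv:1811.05348 (2018).
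7. N. Fabre, M. Amanti, F. Baboux, A. Keller, S. Ducci, and P. Milman, "The Hong-Ou-Mandel experiment: from photon indistinguishability to continuous variables quantum computing," arXiv:2206.01518 (2022).
8. C. L. Dolph, "A current distribution for broadside arrays which optimizes the relationship between beam width and side-lobe level," *Proc. IRE* **34**, 335 (1946).
9. T. Singh and M. Muenchhof, "Closed-form minimax time-delay filters for underdamped systems," *Optim. Control Appl. Meth.* **28**, 157 (2007).
10. G. J. van der Maas, "A simplified calculation for Dolph-Tchebycheff arrays," *J. Appl. Phys.* **25**, 121 (1954).
11. B. F. Logan, *Properties of high-pass signals*, dissertation (Columbia University, 1965).
12. M. Sion, "On general minimax theorems," *Pacific J. Math.* **8**, 171 (1958).
13. F. L. Nazarov, "Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type," *St. Petersburg Math. J.* **5**, 663 (1994).
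14. I. Septembre, M. Kleinmann, and M. Plávala, "Operational theory for photonic circuits: generalizing linear optics beyond quantum theory," arXiv:2609.37628 (2026).
15. R. Kaltenbaek, J. Lavoie, D. N. Biggerstaff, and K. J. Resch, "Quantum-inspired interferometry with chirped laser pulses," *Nat. Phys.* **4**, 864 (2008).
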